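\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remarks}[lemma]{Remarks}
\numberwithin{equation}{section}
\newcommand{\ot}{\otimes}
\newcommand{\va}{\varepsilon}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\cN}{\mathcal N}

\begin{document}
\title{Antipodes and growth for (dual) quasi-Hopf algebras. Applications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The antipode of a finite dimensional (dual) quasi-Hopf algebra is bijective. We replace finite dimensionality by a local growth condition. In an arbitrary dual quasi-Hopf algebra, a finite dimensional subcoalgebra whose powers grow polynomially generates a dual quasi-Hopf subalgebra with bijective antipode. The antipode of the whole algebra is bijective as soon as each simple subcoalgebra, taken separately, has polynomial growth. No chain condition, weak finiteness or uniform bound on the growth is required. For an injective antipode, subexponential growth is enough. We give applications to Hopf envelopes and to quasi-Hopf algebras.
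\end{abstract}

\section{Introduction}

The antipode of a quasi-Hopf algebra provides every finite dimensional module with a dual on one side. Duals on the other side come from its inverse, and Drinfeld \cite{Dr} included bijectivity among the axioms. Bulacu and Caenepeel \cite{BC} proved that this axiom is redundant in finite dimension, extending a theorem of Larson and Sweedler \cite{LS}; a second proof is due to Schauenburg \cite{Sch2}. By linear duality, their theorem says equally that a finite dimensional dual quasi-Hopf algebra has bijective antipode. This is the form that we will generalize.

Some hypothesis is needed, since the antipode of a Hopf algebra can fail to be surjective \cite{Ta} or injective \cite{Sch1}. The known sufficient conditions are mainly of two kinds. Those of the first kind concern the coalgebra. The antipode of a dual quasi-Hopf algebra is bijective if there is a non-zero integral, by Beattie, Iovanov and Raianu \cite{BIR} (see \cite{Ra} for Hopf algebras and \cite{SS} for a categorical version). It is also bijective if the dual Chevalley property holds, by Yu and Zhen \cite{YZ}. Those of the second kind concern the multiplication of an ordinary Hopf algebra. Skryabin \cite{Sk} proved injectivity for weakly finite Hopf algebras and bijectivity for semiprime noetherian ones. Bijectivity is also known for domains of finite Gelfand--Kirillov dimension, see \cite[Theorem 12]{An}. Recently, Sciandra \cite{Sci} obtained bijectivity under finite uniform dimension on one side, which settles Skryabin's conjecture on noetherian Hopf algebras.

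Our condition is imposed on one subcoalgebra at a time. Let $A$ be a dual quasi-Hopf algebra, and say that a finite dimensional subcoalgebra $C$ has polynomial growth if $\dim (k1+C)^n$ is bounded by a polynomial in $n$. The main result, Theorem~\ref{main}, states that \emph{such a $C$ generates a dual quasi-Hopf subalgebra with bijective antipode}, and that \emph{the antipode of $A$ is bijective if every simple subcoalgebra has polynomial growth}. The degree of the polynomial may depend on $C$. Nothing is assumed about products of different simple subcoalgebras, so $A$ itself may have exponential growth. In particular, the theorem goes well beyond finite Gelfand--Kirillov dimension, even for ordinary Hopf algebras.

All proofs consist of dimension counts in the category of comodules, and no computation with the reassociator is needed. In Section~\ref{duals} we express bijectivity in terms of duals. In Section~\ref{inj} we show that the antipode $S$ is injective on the subalgebra generated by $S^j(C)$, for large $j$. The first estimate used there can be seen as a quantitative substitute for Skryabin's weak finiteness argument. It yields a contradiction only in combination with a second one, Lemma~\ref{ampl}, which embeds high tensor powers of a suitable dual comodule into few copies of $A$. In Section~\ref{bij} we pass from this partial injectivity to bijectivity. That step is a categorical counterpart of the repeated use of denominators in \cite{Sci}, with almost invariant subcoalgebras (cf.\ \cite{Ba}) in place of essential ideals.

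Section~\ref{appl} contains the applications. The Hopf envelope of a bialgebra of finite Gelfand--Kirillov dimension has bijective antipode. For quasi-Hopf algebras we obtain a criterion in terms of simple modules, which contains the theorem of Bulacu and Caenepeel on the antipode. We were not able to replace polynomial by subexponential growth in general; we can do so when the antipode is injective.

\section{Preliminaries}

The ground field $k$ is arbitrary. A dual quasi-bialgebra is a coalgebra $A$ with a multiplication and a unit which are coalgebra maps, together with a convolution invertible $\varphi\in(A\ot A\ot A)^*$, subject to $1a=a1=a$, $\varphi(a,1,b)=\va(a)\va(b)$ and
\begin{align*}
\sum a_1(b_1c_1)\varphi(a_2,b_2,c_2)&=\sum\varphi(a_1,b_1,c_1)(a_2b_2)c_2,\\
\sum\varphi(a_1,b_1,c_1d_1)\varphi(a_2b_2,c_2,d_2)&=\sum\varphi(b_1,c_1,d_1)\varphi(a_1,b_2c_2,d_2)\varphi(a_2,b_3,c_3).
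\end{align*}
It is a dual quasi-Hopf algebra if it comes with a coalgebra anti-morphism $S:A\to A$ and $\alpha,\beta\in A^*$ such that
\begin{gather*}
\sum S(a_1)\alpha(a_2)a_3=\alpha(a)1,\qquad \sum a_1\beta(a_2)S(a_3)=\beta(a)1,\\
\sum\varphi(a_1\beta(a_2),S(a_3),\alpha(a_4)a_5)=\sum\varphi^{-1}(S(a_1),\alpha(a_2)a_3,\beta(a_4)S(a_5))=\va(a).
\end{gather*}
We do not require $S$ to be bijective. We have $S(1)=1$, and $A^{\rm op,cop}$ is a dual quasi-Hopf algebra with the same map $S$, see \cite{BC}. From now on $A$ denotes a dual quasi-Hopf algebra.

Comodules are right $A$-comodules, finite dimensional unless stated otherwise, and $\Hom$ denotes colinear maps. The coefficient coalgebra $\cf(V)$ is the smallest subcoalgebra over which $V$ is a comodule. Given a subcoalgebra $F$, we call $V$ an $F$-comodule if $\cf(V)\subseteq F$, and we write $V_F$ for the largest $F$-subcomodule of $V$. A subcoalgebra is regarded as a comodule through $\Delta$; then $\cf(F)=F$.

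We recall the standard facts on duality, see \cite{Maj} and \cite[Section 2.10]{EGNO}. Comodules form a monoidal category, with the codiagonal coaction on $V\ot W$ and the associativity constraint given by $\varphi$. The left dual $V^\vee$ of $V$ is the space $V^*$ with the coaction
$$\sum f_0(v)f_1=\sum f(v_0)S(v_1);$$
evaluation and coevaluation are defined by $\alpha$ and $\beta$. The dual of a morphism $g$ is its transpose $g^\vee$, so $(-)^\vee$ is exact. There are isomorphisms
\begin{equation}\label{adj}
\Hom(M\ot V,N)\cong\Hom(M,N\ot V^\vee),\qquad \Hom(V^\vee\ot M,N)\cong\Hom(M,V\ot N),
\end{equation}
natural in all variables, in which $M$ and $N$ may be infinite dimensional. There is also a natural isomorphism
$$\iota: T^\vee\ot V^\vee\to(V\ot T)^\vee .$$
By (\ref{adj}), $\Hom(M^\vee,U^\vee)\cong\Hom(M^\vee\ot U,k)\cong\Hom(U,M)$. Since transposition is injective, comparing dimensions shows that $(-)^\vee$ is fully faithful.

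We have $\cf(V\ot W)=\cf(V)\cf(W)$ and $\cf(V^\vee)=S(\cf(V))$. Consequently the product of subcoalgebras is associative, and
$$S(CD)=S(D)S(C)$$
for subcoalgebras $C,D$. For a finite dimensional subcoalgebra $C$ put $\langle C\rangle=\bigcup_n(k1+C)^n$. The dual quasi-Hopf subalgebra generated by $C$ is
$$A(C)=\bigcup_l\,\langle C+S(C)+\dots+S^l(C)\rangle .$$
Note that $S(\langle C\rangle)=\langle S(C)\rangle$ and $S(A(C))=A(S(C))$.

We say that $C$ has \emph{polynomial growth} if $\dim(k1+C)^n$ is bounded by a polynomial in $n$, and \emph{subexponential growth} if $(\dim (k1+C)^n)^{1/n}\to1$. Both properties pass from $C$ to $S(C)$. In a Hopf algebra, polynomial growth means that the algebra $\langle C\rangle$ has finite Gelfand--Kirillov dimension.

For a finite dimensional subcoalgebra $F$, let $P_F$ be the space $F^*$ with the coaction $\sum f_0(c)f_1=\sum c_1f(c_2)$. It has $\cf(P_F)=F$.

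\begin{lemma}\label{reg}
Let $F$ be a finite dimensional subcoalgebra and $M$ a comodule.
\begin{enumerate}
\item[(i)] $\dim\Hom(P_F,M)=\dim M_F$.
\item[(ii)] $\dim\Hom(M,F)\le\dim M$, with equality if $M$ is an $F$-comodule.
\item[(iii)] The comodule $S(F)$ is a quotient of $P_F^\vee$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The $F$-comodules are the left $F^*$-modules, and $P_F$ is the regular module. Every morphism $P_F\to M$ has its image in $M_F$.

(ii) Composition with $\va$ identifies $\Hom(M,A)$ with $M^*$. Every morphism $M\to A$ has its image in $\cf(M)$.

(iii) Identify $P_F^\vee$ with the space $F$. Its coaction is $c\mapsto\sum c_2\ot S(c_1)$, so $S:P_F^\vee\to S(F)$ is colinear.
\end{proof}

\section{Comodules with a right dual}\label{duals}

A comodule has a right dual precisely when it is isomorphic to $U^\vee$ for some $U$. For brevity we then call it \emph{a dual}. Part (ii) of the next lemma and Proposition~\ref{crit} are close to results in \cite{EP} and \cite{YZ}; we give direct proofs.

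\begin{lemma}\label{closed}
(i) Direct sums and tensor products of duals are duals. So are the kernel, the image and the cokernel of a morphism between duals.

(ii) An extension of two duals is a dual.
\end{lemma}

\begin{proof}
(i) Use $\iota$, and the fact that $(-)^\vee$ is exact and fully faithful.

(ii) Let $0\to M'\to M\to U^\vee\to0$ be exact, with $M'=W^\vee$. Embed $U$ in a direct sum $J$ of copies of $A$. By (\ref{adj}), $\Hom(-,J\ot M')\cong\Hom(-\ot W,J)$ is exact. Thus $J\ot M'$ is injective, and $J\ot M\to J\ot U^\vee$ splits.

The coevaluation $k\to U\ot U^\vee\subseteq J\ot U^\vee$ therefore lifts to a morphism $k\to N\ot M$, for some finite dimensional subcomodule $N$ with $U\subseteq N\subseteq J$. Under (\ref{adj}) we obtain a morphism $N^\vee\to M$ which lifts the restriction map $N^\vee\to U^\vee$. Hence $M'\oplus N^\vee\to M$ is surjective, with kernel isomorphic to $(N/U)^\vee$. By (i), $M$ is a dual.
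\end{proof}

For a subspace $Z\subseteq V^\vee$, let $Z^\perp\subseteq V$ be its annihilator.

\begin{lemma}\label{injcrit}
Let $K$ be a subcoalgebra of $A$.
\begin{enumerate}
\item[(i)] If $S$ is injective on $K$, then every $S(K)$-comodule is isomorphic to $U^\vee$ for some $K$-comodule $U$.
\item[(ii)] Assume that $Z^\perp$ is a subcomodule of $V$, for every $K$-comodule $V$ and every subcomodule $Z\subseteq V^\vee$. Then $S$ is injective on $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Given an $S(K)$-comodule $M$, take $U=M^*$ with the coaction $\sum f_0(m)f_1=\sum f(m_0)(S|_K)^{-1}(m_1)$.

(ii) Let $C\subseteq K$ be a finite dimensional subcoalgebra. Put
$$Z=\{g\circ S|_C\mid g\in A^*\}\subseteq C^\vee ,$$
so that $Z^\perp=C\cap\Ker S$. For $f=g\circ S|_C$ and $c\in Z^\perp$ we have
$$\sum f_0(c)f_1=\sum g(S(c_1))S(c_2)=({\rm id}\ot g)\Delta(S(c))=0 .$$
Thus $Z$ is a subcomodule, and by assumption $C\cap\Ker S$ is a right coideal. The counit $\va=\va\circ S$ vanishes on it, so it is zero.
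\end{proof}

\begin{proposition}\label{crit}
The antipode of $A$ is bijective if and only if every simple comodule is a dual. In that case every comodule is a dual.
\end{proposition}

\begin{proof}
If $S$ is bijective, apply Lemma~\ref{injcrit}(i). Conversely, if the simple comodules are duals, then all comodules are, by Lemma~\ref{closed}(ii). Every finite dimensional subcoalgebra is then of the form $\cf(U^\vee)=S(\cf(U))$, so $S$ is surjective. A subcomodule $Z\subseteq V^\vee$ is a dual, hence it is the image of $g^\vee$ for some morphism $g:V\to U$. Then $Z^\perp=\Ker g$ is a subcomodule, and $S$ is injective by Lemma~\ref{injcrit}(ii).
\end{proof}

\section{Polynomial growth and injectivity}\label{inj}

For a comodule $M$, let $t(M)$ be the least integer $t\ge0$ such that
$$\dim\Hom(N,M)\le t\dim N\quad\text{for all comodules }N.$$
Clearly $t(M)\le\dim M$. By Lemma~\ref{reg}(ii), $t(F)\le1$ for a finite dimensional subcoalgebra $F$.

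\begin{lemma}\label{t}
\begin{enumerate}
\item[(i)] If $M'\subseteq M$ is a subcomodule, then $t(M)\le t(M')+t(M/M')$.
\item[(ii)] Both $t(U\ot M)$ and $t(M\ot U^\vee)$ are at most $t(M)\dim U$.
\item[(iii)] If $F$ is a finite dimensional subcoalgebra, then every $F$-comodule $M$ embeds in the direct sum $F^{\oplus t(M)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) follows from the left exactness of $\Hom(N,-)$, and (ii) from (\ref{adj}).

(iii) For a simple $F$-comodule $L$ we have
$$\dim\Hom(L,M)\le t(M)\dim L=\dim\Hom(L,F^{\oplus t(M)}).$$
So the socle of $M$ embeds in $F^{\oplus t(M)}$. The latter is an injective $F$-comodule, so the embedding extends to $M$. The extension is injective because it is injective on the socle.
\end{proof}

The following lemma produces duals for which $t$ is very small compared with the dimension.

\begin{lemma}\label{ampl}
Let $D\neq0$ be a finite dimensional subcoalgebra, and put $w=\dim D$, $p=\dim S(D)$. For every $r\ge1$ there is a dual $T$ with $\dim T=w^r$, $\cf(T)=S(D)^r$ and
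$$\frac{t(T)}{\dim T}\le\frac1p+\Bigl(1-\frac pw\Bigr)^r .$$
\end{lemma}

\begin{proof}
Let $W=P_D^\vee$, $T_0=k$ and $T_r=W\ot T_{r-1}$. Each $T_r$ is a dual, with the stated dimension and coefficient coalgebra. Lemma~\ref{reg}(iii) gives an exact sequence $0\to L\to W\to S(D)\to0$ with $\dim L=w-p$. We tensor it with $T_{r-1}$ and apply Lemma~\ref{t}:
$$t(T_r)\le t(L\ot T_{r-1})+t(S(D)\ot T_{r-1})\le(w-p)\,t(T_{r-1})+w^{r-1}.$$
For the last term we used that $t(S(D))\le 1$ and that $T_{r-1}$ is a dual. The numbers $\tau_r=t(T_r)/w^r$ thus satisfy $\tau_0=1$ and $\tau_r\le(1-p/w)\tau_{r-1}+1/w$. The bound follows by induction.
\end{proof}

Next we measure how far $Z^\perp$ is from being a subcomodule.

\begin{lemma}\label{defect}
Let $V$ be a comodule and $Z\subseteq V^\vee$ a subcomodule. Let $X_0$ be the largest subcomodule of $V$ contained in $Z^\perp$, and put $\nu=\dim Z^\perp/X_0$. There is a $k$-linear functor $\cN$ from comodules to finite dimensional vector spaces with the following properties.
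\begin{enumerate}
\item[(i)] $\cN$ preserves injective maps.
\item[(ii)] $\dim\cN(T)=\nu\dim T$ whenever $T$ is a dual.
\item[(iii)] If $F,F'$ are finite dimensional subcoalgebras with $\cf(V)F\subseteq F'$, then
$$\dim\cN(F)\le\dim Z\,(\dim F'-\dim F).$$
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q=V^\vee/Z$. For a comodule $T$, let $Y(T)\subseteq V\ot T$ be the annihilator of $\iota(T^\vee\ot Z)$. It is a subspace of dimension $\dim Q\dim T$. Let $X(T)$ be the largest subcomodule of $V\ot T$ contained in $Y(T)$. Since $\iota$ is natural, $X$ and $Y$ are subfunctors of $V\ot-$. We put $\cN(T)=Y(T)/X(T)$.

A morphism $g:U\to V\ot T$ has its image in $X(T)$ if and only if $g^\vee\circ\iota$ vanishes on $T^\vee\ot Z$. Full faithfulness of $(-)^\vee$ and (\ref{adj}) now give
\begin{equation}\label{X}
\Hom(U,X(T))\cong\Hom(T^\vee\ot Q,U^\vee)\cong\Hom(T^\vee\ot(Q\ot U),k)\cong\Hom(Q\ot U,T).
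\end{equation}
In the same way,
\begin{equation}\label{X0}
\Hom(U,X_0)\cong\Hom(Q,U^\vee)\cong\Hom(Q\ot U,k).
\end{equation}

(i) Let $g:T\to T'$ be injective. Then $g^\vee$ is surjective, so the inverse image of $Y(T')$ under $V\ot g$ is $Y(T)$. The inverse image of $X(T')$ is a subcomodule contained in $Y(T)$, hence it equals $X(T)$. This means that $\cN(g)$ is injective.

(ii) Let $T=W^\vee$. By (\ref{X}), (\ref{adj}) and (\ref{X0}),
$$\Hom(U,X(T))\cong\Hom(Q\ot(U\ot W),k)\cong\Hom(U\ot W,X_0)\cong\Hom(U,X_0\ot T).$$
Take $U=P_F$ with $F$ large. Lemma~\ref{reg}(i) shows that $\dim X(T)=\dim X_0\dim T$. Since $\dim Q=\dim Z^\perp$, (ii) follows.

(iii) Let $P=P_{F'}$, and consider the exact sequence
$$0\to\Hom(Q\ot P,F)\to\Hom(V^\vee\ot P,F)\to\Hom(Z\ot P,F).$$
We estimate its terms by Lemma~\ref{reg}. The first has dimension at most $\dim X(F)$, by (\ref{X}). The second is isomorphic to $\Hom(P,V\ot F)$ and has dimension $\dim V\dim F$, because $V\ot F$ is an $F'$-comodule. The third has dimension at most $\dim Z\dim F'$. Therefore
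$$\dim X(F)\ge\dim V\dim F-\dim Z\dim F' .$$
It remains to subtract this from $\dim Y(F)=(\dim V-\dim Z)\dim F$.
\end{proof}

\begin{proposition}\label{evinj}
Let $C$ be a finite dimensional subcoalgebra of polynomial growth. Then $S$ is injective on $\langle S^j(C)\rangle$ for all sufficiently large $j$.
\end{proposition}

\begin{proof}
We may assume that $1\in C$. Put
$$h_j(n)=\dim S^j(C)^n=\dim S^j(C^n),\qquad d_j=\limsup_n\frac{\log h_j(n)}{\log n},\qquad \eta=\frac1{3d_0+3}.$$
The sequence $(d_j)$ is non-increasing and non-negative, and $d_0<\infty$. Hence $d_j>d_{j-1}-\eta$ for all large $j$. Fix such a $j$, and write $E=S^{j-1}(C)$, $d=d_{j-1}$ and $h=h_j$.

Let $V$ be a comodule with $\cf(V)\subseteq S(E)^a$ for some $a\geq 1$, and let $Z\subseteq V^\vee$ be a subcomodule. By Lemma~\ref{injcrit}(ii), it suffices to prove that the integer $\nu$ of Lemma~\ref{defect} is zero.

Let $m,r\ge1$ and $n\ge rm$. Lemma~\ref{ampl}, applied to $D=E^m$, gives a dual $T$, with $w=h_{j-1}(m)$ and $p=h(m)$. This $T$ is a comodule over $F=S(E)^n$, so it embeds in $F^{\oplus t(T)}$. By Lemma~\ref{defect}(i) and (ii),
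$$\nu\dim T=\dim\cN(T)\le t(T)\dim\cN(F).$$
Lemma~\ref{defect}(iii), with $F'=S(E)^{n+a}$, now yields
\begin{equation}\label{key}
\nu\le\dim Z\,\bigl(h(n+a)-h(n)\bigr)\Bigl(\frac1p+\Bigl(1-\frac pw\Bigr)^r\Bigr).
\end{equation}

We choose the parameters. For all large $m$ we have $h(m)\le h_{j-1}(m)\le m^{d+\eta}$. For infinitely many $m$ we have $p\ge m^{d-\eta}$, and we let $m\to\infty$ through these values. Take $r=\lceil m^{3\eta}\rceil$. Then $p/w\ge m^{-2\eta}$, so
$$\frac1p+\Bigl(1-\frac pw\Bigr)^r\le m^{-(d-\eta)}+\exp(-m^\eta)=O\bigl(m^{-(d-\eta)}\bigr).$$
The sum of the differences $h(n+a)-h(n)$ over $rm\le n<2rm$ is at most $a\,h(2rm+a)$. For some $n$ in this range we therefore have
$$h(n+a)-h(n)\le\frac{a\,h(2rm+a)}{rm}=O\bigl(m^{(1+3\eta)(d+\eta-1)}\bigr).$$
Finally, $3\eta\le1$ and $3\eta d<1$ imply
$$(1+3\eta)(d+\eta-1)-(d-\eta)=\eta(3d+3\eta-1)-1<0 .$$
So the right hand side of (\ref{key}) tends to zero, and $\nu=0$.
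\end{proof}

\section{Bijectivity of the antipode}\label{bij}

For a subcoalgebra $F$ and a comodule $N$, put $\delta_F(N)=\dim N/N_F$. This is additive on direct sums. For a subcomodule $N'\subseteq N$ we have $N'_F=N'\cap N_F$, and $N_F$ maps into $(N/N')_F$. Hence
\begin{equation}\label{delta}
\delta_F(N')\le\delta_F(N)\le\delta_F(N')+\dim N/N',\qquad \delta_F(N/N')\le\delta_F(N).
\end{equation}
Let $C$ be a finite dimensional subcoalgebra of subexponential growth, with $1\in C$. For each $i\geq1$ we can choose $n_i>i$ such that
$$\dim C^{n_i-i}\ge(1-1/i)\dim C^{n_i},$$
since otherwise $\dim C^n$ would grow exponentially. We fix such a choice, put $F_i=C^{n_i}$, and define
$$e_C(M)=\limsup_i\frac{\delta_{F_i}(M\ot F_i)}{\dim F_i}.$$

\begin{lemma}\label{e}
Let $M$ and $M'$ be comodules.
\begin{enumerate}
\item[(i)] If $M^\vee$ is a $\langle C\rangle$-comodule, then $e_C(M)=0$.
\item[(ii)] If $e_C(M')=0$, then $e_C(M\ot M')=e_C(M)\dim M'$.
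\item[(iii)] If $M'\subseteq M$, then $e_C(M)\le e_C(M')+\dim M/M'$.
\item[(iv)] The comodules with $e_C=0$ are closed under direct sums, subquotients and tensor products.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For large $i$ we have $\cf(M^\vee)\subseteq C^i$. Put $G=C^{n_i-i}$, so that $M^\vee\ot P_G$ is an $F_i$-comodule. By Lemma~\ref{reg} and (\ref{adj}),
$$\dim(M\ot F_i)_G=\dim\Hom(M^\vee\ot P_G,F_i)=\dim M\dim G .$$
As $G\subseteq F_i$, we get $\delta_{F_i}(M\ot F_i)\le\dim M\dim F_i/i$.

(ii) Let $s=\dim M'$ and $X_i=(M'\ot F_i)_{F_i}$. By assumption, $X_i$ has codimension $o(\dim F_i)$ in $M'\ot F_i$. By Lemma~\ref{t}(ii), $t(X_i)\le t(M'\ot F_i)\le s$. So $X_i$ also embeds in $F_i^{\oplus s}$, with the same codimension. Using (\ref{delta}) twice, we find
\begin{align*}
\delta_{F_i}(M\ot(M'\ot F_i))&=\delta_{F_i}(M\ot X_i)+o(\dim F_i)\\
&=s\,\delta_{F_i}(M\ot F_i)+o(\dim F_i).
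\end{align*}

(iii) and (iv) follow from (\ref{delta}) and (ii).
\end{proof}

\begin{proposition}\label{surj}
Assume that $A=A(C)$, where $C$ is a finite dimensional subcoalgebra of subexponential growth. If $S$ is injective on $K_j=\langle S^j(C)\rangle$ for every $j\ge0$, then $S$ is bijective.
\end{proposition}

\begin{proof}
We may assume that $1\in C$. Write $e_j=e_{S^j(C)}$. By Lemma~\ref{e}(i), $e_{j+1}$ vanishes on all $K_j$-comodules. Let $M$ be any comodule; we show in four steps that it is a dual.

\emph{Step 1. If $e_j(M)=0$, then $e_{j+1}(M)=0$.}
Let $F_i\subseteq K_j$ be the subcoalgebras defining $e_j$, and let $X_i=(M\ot F_i)_{F_i}$. Both $F_i$ and $X_i$ are $K_j$-comodules, so $e_{j+1}$ vanishes on them. By Lemma~\ref{e}(ii) and (iii),
$$e_{j+1}(M)\dim F_i=e_{j+1}(M\ot F_i)\le\dim (M\ot F_i)/X_i=\delta_{F_i}(M\ot F_i).$$
Divide by $\dim F_i$ and let $i\to\infty$.

\emph{Step 2. We have $e_j(M)=0$ for all large $j$.}
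The comodule $M$ embeds in a direct sum of copies of $\cf(M)$. The coalgebra $\cf(M)$ lies in a finite sum of products of subcoalgebras $S^l(C)$, and multiplication is colinear. So $M$ is a subquotient of a finite direct sum of tensor products of comodules $S^l(C)$. By Step 1, $e_j(S^l(C))=0$ for all $j>l$. Now apply Lemma~\ref{e}(iv).

\emph{Step 3. $M$ is a quotient of a dual.}
Take $j\ge2$ with $e_j(M)=0$. There is a finite dimensional subcoalgebra $F\subseteq K_j$ such that $X=(M\ot F)_F$ has codimension less than $\dim F$ in $M\ot F$. By Lemma~\ref{injcrit}(i), $X$ is a dual and $F\cong R^\vee$ for some $K_{j-1}$-comodule $R$. By the same lemma, $R$ is a dual, and hence so is $X\ot R$.

Under (\ref{adj}), the inclusion $X\to M\ot R^\vee$ corresponds to a morphism $X\ot R\to M$. Let $M_0$ be its image. By naturality, $X\subseteq M_0\ot F$. If $M_0\ne M$, then $X$ has codimension at least $\dim F$, a contradiction.

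\emph{Step 4. $M$ is a dual.}
For a comodule $N$, the formula $\sum f_0(n)f_1=\sum f(n_0)n_1$ makes $N^*$ into a comodule over $A^{\rm op,cop}$. This defines an anti-equivalence between the two comodule categories. It commutes with $(-)^\vee$, since both $(N^*)^\vee$ and $(N^\vee)^*$ are the space $N$ with the coaction $n\mapsto\sum n_0\ot S(n_1)$.

Our hypotheses also hold for $A^{\rm op,cop}$. By Step 3, $M^*$ is a quotient of a dual, that is, $M$ embeds in a dual. Hence $M$ is the image of a morphism between duals, and it is a dual by Lemma~\ref{closed}(i).

Proposition~\ref{crit} completes the proof.
\end{proof}

\begin{theorem}\label{main}
Let $A$ be a dual quasi-Hopf algebra with antipode $S$.
\begin{enumerate}
\item[(i)] If a finite dimensional subcoalgebra $C$ has polynomial growth, then $S$ restricts to a bijection of $A(C)$. In particular, every $C$-comodule has a right dual.
\item[(ii)] If every simple subcoalgebra of $A$ has polynomial growth, then $S$ is bijective.
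\item[(iii)] If $S$ is injective, then (i) and (ii) hold with subexponential growth in place of polynomial growth.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) We may assume that $A=A(C)$. By Proposition~\ref{evinj}, there is a $j$ such that $S$ is injective on $\langle S^l(C)\rangle$ for all $l\ge j$. By Proposition~\ref{surj}, the dual quasi-Hopf algebra $B=A(S^j(C))=S^j(A)$ has bijective antipode.

Let $M$ be an $A$-comodule, and write $M^{(j)}$ for its $j$-fold left dual. This is a $B$-comodule. Applying Lemma~\ref{injcrit}(i) $j+1$ times, we find a $B$-comodule $U$ with $M^{(j)}\cong U^{(j+1)}$. Since $(-)^\vee$ is fully faithful, $M\cong U^\vee$. Now use Proposition~\ref{crit}.

(ii) The coefficient coalgebra of a simple comodule is simple. By (i), every simple comodule is a dual, and Proposition~\ref{crit} applies.

(iii) If $S$ is injective, Proposition~\ref{surj} applies directly to $A(C)$. This gives the analogue of (i), and the analogue of (ii) follows as before.
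\end{proof}

\section{Applications}\label{appl}

The hypothesis of Theorem~\ref{main}(ii) is satisfied by every dual quasi-Hopf algebra of finite Gelfand--Kirillov dimension, the latter being computed from the powers of finite dimensional subcoalgebras. It is also satisfied by every pointed one, whatever its growth. For ordinary Hopf algebras we obtain the following.

\begin{corollary}
The antipode of a Hopf algebra $H$ is bijective in each of the following cases.
\begin{enumerate}
\item[(i)] Every simple subcoalgebra generates an algebra which has finite Gelfand--Kirillov dimension, or which satisfies a polynomial identity.
\item[(ii)] $H$ is weakly finite, and every simple subcoalgebra has subexponential growth.
\item[(iii)] $H$ is the Hopf envelope, in the sense of Manin \cite{Man}, of a bialgebra $B$ whose finitely generated subalgebras have finite Gelfand--Kirillov dimension.
\end{enumerate}
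\end{corollary}

\begin{proof}
(i) A finitely generated algebra with a polynomial identity has finite Gelfand--Kirillov dimension \cite{Be}. So Theorem~\ref{main}(ii) applies.

(ii) The antipode of a weakly finite Hopf algebra is injective \cite[Theorem A(i)]{Sk}. So Theorem~\ref{main}(iii) applies.

(iii) As a Hopf algebra, $H$ is generated by the image of $B$. It is therefore the directed union of the Hopf subalgebras generated by the images of the finite dimensional subcoalgebras of $B$. Each of these has bijective antipode by Theorem~\ref{main}(i).
\end{proof}

We now return to a quasi-Hopf algebra $H$, whose antipode $S$ is only assumed to be an algebra anti-morphism. For a finite dimensional left $H$-module $V$, let $g_V(n)$ be the dimension of the image of $H$ in
$${\rm End}_k(k\oplus V\oplus\dots\oplus V^{\ot n}).$$

\begin{corollary}\label{quasi}
Let $H$ be a quasi-Hopf algebra. Assume that, for each finite dimensional simple module $V$, the function $g_V$ is bounded by a polynomial. Then $S$ induces a bijection of the profinite completion $\varprojlim H/J$, where $J$ runs through the ideals of finite codimension. For every such $J$,
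$$\Ker S\subseteq J\qquad\text{and}\qquad S(H)+J=H .$$
\end{corollary}

\begin{proof}
Let $H^\circ$ be the coalgebra of functionals that vanish on some ideal of finite codimension. Since $\Delta$ is an algebra morphism and $S$ an anti-morphism, $H^\circ$ is closed under convolution and under the transpose $S^\circ$ of $S$. Evaluation at the reassociator and at $\alpha,\beta$ makes it a dual quasi-Hopf algebra, its axioms being the transposes of those of $H$.

The $H^\circ$-comodules are the finite dimensional left $H$-modules, and $g_V(n)=\dim(k1+\cf(V))^n$. By Theorem~\ref{main}(ii), $S^\circ$ is bijective. So is its transpose on $(H^\circ)^*=\varprojlim H/J$.

As $S^\circ$ is surjective, all of $H^\circ$ vanishes on $\Ker S$, which gives $\Ker S\subseteq J$. As $S^\circ$ is injective, no non-zero functional vanishes on $S(H)+J$.
\end{proof}

\begin{remarks}
(i) If $H$ is finite dimensional, then $g_V\le\dim H$, and we can take $J=0$ in Corollary~\ref{quasi}. This recovers the bijectivity theorem of \cite{BC}, without the use of integrals.

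(ii) The growth hypothesis in Theorem~\ref{main} cannot be omitted, not even in part (iii). Takeuchi's free Hopf algebra on a matrix coalgebra of size at least $2$ has an injective antipode which is not surjective \cite{Ta}.

(iii) Two questions remain open. We do not know whether Theorem~\ref{main}(iii) holds without injectivity. Polynomial growth enters only through Proposition~\ref{evinj}, so it would suffice to extend that proposition to subexponential growth. We also do not know whether a quasi-Hopf algebra which has finite Gelfand--Kirillov dimension as an algebra must have bijective antipode. Our method needs finite dimensional comodules, and Corollary~\ref{quasi} concerns the growth of the representations instead.
\end{remarks}

\end{document}
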